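\documentclass{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb,bbm}
\def\id{\mathbbm I}
\newcommand{\sma}{{\scriptscriptstyle A}}
\newcommand{\smb}{{\scriptscriptstyle B}}
\newcommand{\rqc}{R_{\rm QC}}
\newcommand{\rqq}{R_{\rm QQ}}
\newcommand{\bv}[1]{{\boldsymbol #1}}
\newcommand{\av}{\mathbb E}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{How likely are the two quantum Simpson's paradoxes?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum test that succeeds more often than another on each of two
preparations may succeed less often once the preparations are mixed, or
superposed. These are the quantum-classical and the quantum-quantum
Yule-Simpson (YS) effects. Sampling of qubits and qutrits has indicated
that the second is the more frequent. We prove this in every finite
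dimension, for every pair of preparations and every nontrivial choice of
weights, when the phases are random and the tests are drawn from a class of
ensembles that includes the flat measure. For large dimension we find the
limiting rates for any number of preparations and any degree of coherence.
With two preparations the quantum-quantum rate tends to $1/6$ for equal
weights and to $3\sqrt3/\pi-3/2$ for uniformly distributed ones. For fixed
tests and uniformly distributed weights, the ordering holds for orthogonal
preparations and for all projective qubit tests, but it fails in general.
The quantum-quantum rate then obeys the sharp bound
$\frac12+\frac18\ln3$, whereas the quantum-classical one stays below
$\frac12$. Finally, as the number of random preparations grows, the
quantum-classical rate vanishes exponentially, while the quantum-quantum
rate has a positive limit whenever a reversal is possible.
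\end{abstract}

\section{Introduction}
A treatment may do better than its competitor in every group of a
population and worse in the population as a whole. This is Simpson's
paradox, or the Yule-Simpson (YS) effect \cite{Yul03,Sim51,Bly72}. It
requires the groups to enter the two aggregated samples with different
weights, and it is rather rare: a uniformly distributed
$2\times2\times2$ table displays it with probability $1/60$ \cite{Pav09}.
\par
Paris \cite{Par12} introduced two quantum versions, where the groups are
preparations of a system and the treatments are binary tests. The
preparations are aggregated by mixing in the {\em quantum-classical} effect
(QCYS), and by superposition in the {\em quantum-quantum} effect (QQYS).
His main finding was that QQYS is the more likely. Among $10^4$ random qubit
settings it occurred in about $12.6\%$ of cases, against $2.7\%$ for QCYS,
and qutrits behaved similarly. Both effects were later realized and compared
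experimentally \cite{Li13}, and QCYS was demonstrated in hypothesis testing
\cite{Cia15}. Shi \cite{Shi12} determined the largest possible size of a
reversal in a different model, based on sequential measurements, and
Selvitella \cite{Sel17} studied the paradox for the harmonic oscillator and
the nonlinear Schr\"odinger equation. To our knowledge, however, the
prevalence of QQYS over QCYS has not been proved. It has also remained
unclear how it depends on the dimension and on the way states and weights
are sampled.
\par
In this communication we compare the two rates analytically. Sections 2 and
3 define them and derive the distributions we need. Section 4 contains the
main result, Theorem \ref{t:main}: for random tests QQYS is strictly more
likely in every dimension, for each pair of states and each nontrivial pair
of weights. There we also evaluate the rates for large dimension. Section 5
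deals with fixed tests and with many preparations. The standard facts that
we use are collected in the appendix.

\section{The rate of the quantum-classical YS effect}
Two binary tests on $\mathbb C^d$, $d\geq2$, are specified by operators
$0\leq\Pi_\sma,\Pi_\smb\leq\id$. We take two distinct pure states and fix
their phases so that
$$\langle\psi_1|\psi_2\rangle=\kappa\in[0,1)\,,\qquad s=\sqrt{1-\kappa^2}\,.$$
Following \cite{Par12}, we write $p_j=\langle\psi_j|\Pi_\sma|\psi_j\rangle$
and $q_j=\langle\psi_j|\Pi_\smb|\psi_j\rangle$. We denote by $C$ the
condition that $p_j>q_j$ for all $j$. Mixing with parameters
$\alpha,\beta\in[0,\pi/2]$ gives the success probabilities
$$p=p_1\cos^2\alpha+p_2\sin^2\alpha\,,\qquad
q=q_1\cos^2\beta+q_2\sin^2\beta\,,$$
and the rate of the QCYS effect is
$$\rqc=\Pr(p<q\,|\,C)\,.$$
Each statement below specifies which quantities are random.
\par
Let the states and the tests be fixed and satisfy $C$. Put
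$$\bar p=\frac{p_1+p_2}2\,,\quad \bar q=\frac{q_1+q_2}2\,,\quad
h=\frac{|p_1-p_2|}2\,,\quad k=\frac{|q_1-q_2|}2\,,$$
and $m=\bar p-\bar q$, so that $C$ implies $m>|h-k|$. We speak of
{\em uniform weights} when $\cos^2\alpha$ and $\cos^2\beta$ are independent
and uniform on $[0,1]$. In this case
\begin{align}
\rqc=g(h,k)\,,\qquad g(x,y)\equiv\Pr(xu+yv>m)\,,\label{g}
\end{align}
with $u,v$ independent and uniform on $[-1,1]$. The rate vanishes if
$m\geq h+k$. Otherwise the region $hu+kv>m$ is a right triangle at the
corner $(1,1)$ of the square. Its legs $(h+k-m)/h$ and $(h+k-m)/k$ are
shorter than $2$, and
\begin{align}
\rqc=\frac{(h+k-m)^2}{8hk}<\frac12\,.\label{tri}
\end{align}

\section{The rate of the quantum-quantum YS effect}
We now replace the mixtures by the superpositions
$$|\psi_\gamma\rangle=\frac{\cos\gamma\,|\psi_1\rangle+
e^{-i\phi_\gamma}\sin\gamma\,|\psi_2\rangle}{\sqrt{N_\gamma}}\,,\qquad
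N_\gamma=1+\kappa\sin2\gamma\cos\phi_\gamma\,,$$
where $\gamma=\alpha,\beta$. The phases are independent of each other and of
everything else, and uniform on $[0,2\pi]$. With
$P=\langle\psi_\alpha|\Pi_\sma|\psi_\alpha\rangle$ and
$Q=\langle\psi_\beta|\Pi_\smb|\psi_\beta\rangle$, the rate of the QQYS
effect is
$$\rqq=\Pr(P<Q\,|\,C)\,.$$
Both rates depend on the tests only through their $2\times2$ blocks on the
span of the two states, which we call their {\em compressions}.
\par
For fixed states and tests and uniform weights, the law of $P$ is explicit.
The coefficient vector $\zeta=(\cos\alpha,e^{-i\phi_\alpha}\sin\alpha)^T$
defines a uniform point on a Bloch sphere. Hence, for a Hermitian matrix
$M$, the number $\zeta^\dagger M\zeta$ is uniform between the eigenvalues of
$M$. The event $P\leq z$ reads $\zeta^\dagger M\zeta\leq0$ with
$M_{jl}=\langle\psi_j|(\Pi_\sma-z)|\psi_l\rangle$. This matrix has
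eigenvalues $\bar p-z\pm\Omega_\sma(z)$, where
\begin{align}
\Omega_\sma(z)^2&=h^2+|\langle\psi_1|\Pi_\sma|\psi_2\rangle-\kappa z|^2
\label{om1}\\
&=(z-\bar p)^2+s^2(e_+-z)(z-e_-)\,.\label{om2}
\end{align}
Here $e_-\leq e_+$ are the eigenvalues of the compression of $\Pi_\sma$, and
(\ref{om2}) follows from $\det M=s^2(e_+-z)(e_--z)$. If $e_-<e_+$, then $P$
has the continuous distribution function
\begin{align}
\Pr(P\leq z)=\frac12\left[1+\frac{z-\bar p}{\Omega_\sma(z)}\right],\qquad
e_-\leq z\leq e_+\,.\label{cdf}
\end{align}
The same holds for $Q$, with a function $\Omega_\smb\geq k$. Therefore, if
neither compression is a multiple of the identity, the variables
$u=(\bar p-P)/\Omega_\sma(P)$ and $v=(Q-\bar q)/\Omega_\smb(Q)$ are
independent and uniform on $[-1,1]$, and
\begin{align}
\rqq=\Pr\left[u\,\Omega_\sma(P)+v\,\Omega_\smb(Q)>m\right].\label{rq}
\end{align}

\section{Results for random tests in any dimension}
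Let us write the compressions of $\Pi_\sma$ and $\Pi_\smb$ in terms of Pauli
matrices, as $\frac12+a_0+\bv a\cdot\bv\sigma$ and
$\frac12-b_0-\bv b\cdot\bv\sigma$ respectively. We call a random test
{\em regular} if its coefficients $(a_0,\bv a)$ have a density on
$\mathbb R^4$ that depends only on $|a_0|$ and $|\bv a|$ and has convex
superlevel sets. In words, the density is unimodal and favors no basis and
neither outcome. The flat (Lebesgue) measure on all tests
$0\leq\Pi\leq\id$ is regular for every $d\geq2$. So is a Haar-random
projector of rank $d/2$, for even $d\geq4$ (see the appendix).

\begin{theorem}\label{t:main}
Let the two tests be independent and regular. For every $d\geq2$, every pair
of distinct pure states and every $\alpha,\beta\in[0,\pi/2]$,
$$\rqq\geq\rqc\,.$$
Equality holds only when $\alpha,\beta\in\{0,\pi/2\}$, i.e. when nothing is
aggregated.
\end{theorem}
The strict ordering thus survives any averaging over states and weights that
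is independent of the tests and not concentrated on the trivial cases. We
prove it in three steps.
\par
{\em Reduction to pairs of signs.} It is enough to compare $\Pr(C,P<Q)$ with
$\Pr(C,p<q)$. A regular density is a mixture of the uniform densities on its
superlevel sets. We may therefore assume that $(a_0,\bv a)$ and
$(b_0,\bv b)$ are uniform on convex bodies, each invariant under rotations
of the vector part and under a change of sign of any coordinate. If the two
tests are applied to states with Bloch vectors $\bv r$ and $\bv r'$, their
success probabilities differ by
$$\Delta(\bv r,\bv r')=a_0+b_0+\bv a\cdot\bv r+\bv b\cdot\bv r'\,.$$
We choose axes such that the preparations have Bloch vectors
$\bv n_{1,2}=(\kappa,\pm s,0)$. Let $S$ be the sign of
$\Delta(\bv r,\bv r')$ and $S_j$ that of $\Delta(\bv n_j,\bv n_j)$. These
signs are almost surely nonzero, and any three signs satisfy
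$$\mathbbm 1_{S\neq S_1}+\mathbbm 1_{S\neq S_2}-\mathbbm 1_{S_1\neq S_2}
=2\,\mathbbm 1_{S_1=S_2\neq S}\,.$$
Negating all eight coefficients preserves their law and reverses the three
signs. As in the usual evaluation of trivariate orthant probabilities, we get
\begin{align}
4\Pr(C,S<0)=\Pr(S\neq S_1)+\Pr(S\neq S_2)-\Pr(S_1\neq S_2)\,.\label{signs}
\end{align}
\par
{\em Removal of the phases.} Let $\bv r,\bv r'$ be unit vectors, and put
$$y=\tfrac12|\bv r-\bv n_j|\,,\quad y'=\tfrac12|\bv r'-\bv n_j|\,,\quad
c=\sqrt{1-y^2}\,,\quad c'=\sqrt{1-y'^2}\,.$$
The vectors $\bv a$ and $\bv b$ may be rotated separately. Hence the pair
$\Delta(\bv n_j,\bv n_j)$, $\Delta(\bv r,\bv r')$ is distributed as
\begin{align}
(\xi+ca_1)\pm(\eta+ya_2)\,,\qquad \xi=a_0+b_0+c'b_1\,,\quad\eta=y'b_2\,.
\label{pair}
\end{align}
In particular $\Pr(S\neq S_j)=\delta(y,y')$ depends only on the two
distances. The key fact is that {\em $\delta$ is nondecreasing and convex in
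each of its arguments}.
\par
To prove it, fix $\bv b$, $b_0$, $a_0$, $a_3$ and
$\rho=(a_1^2+a_2^2)^{1/2}$, so that $(a_1,a_2)$ is uniform on a circle. Each
of the quantities (\ref{pair}) is positive on an arc, possibly empty or
full. The lengths of the arcs do not depend on $y$, and their centers are
separated by the angle $\theta=2\arcsin y$. The angular measure of their
symmetric difference is continuous and piecewise linear in $\theta$. Its
slope is $2$ when the endpoints of the arcs interlace, and $0$ otherwise.
Interlacing means that the two lines on which (\ref{pair}) vanish meet
inside the circle, and they meet at $(-\xi/c,-\eta/y)$. On averaging, and
using $d\theta/dy=2/c$, we see that $\delta$ is absolutely continuous in
$y$, with
\begin{align}
\frac{\partial\delta}{\partial y}=\frac2{\pi c}\,
\Pr\left(\frac{\xi^2}{c^2}+\frac{\eta^2}{y^2}<\rho^2\right).\label{der}
\end{align}
This is an analogue of Plackett's formula for Gaussian variables
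\cite{Pla54}.
\par
We evaluate (\ref{der}) by conditioning on $\bv a$ and $b_2$ only. Then
$(a_0,b_0,b_1,b_3)$ is uniform on a centrally symmetric convex body. By fact
(U1) of the appendix, $\xi$ has an even density $f$ which is nonincreasing
on $[0,\infty)$. This density does not depend on $y$, and
$$\frac{\partial\delta}{\partial y}=\frac2\pi\,\av\int_{-\ell}^{\ell}
f(ct)\,dt\,,\qquad \ell=\sqrt{\max(0,\rho^2-\eta^2/y^2)}\,.$$
As $y$ grows, $\ell$ does not decrease and $c$ decreases. The derivative is
thus nonnegative and nondecreasing, as claimed. The argument for $y'$ is the
same, with the roles of the tests exchanged.
\par
Half the distance between the Bloch vectors of two pure states is the norm
of the component of one state orthogonal to the other. For
$|\psi_\gamma\rangle$ it equals $s\sin\gamma/\sqrt{N_\gamma}$ with respect
to $|\psi_1\rangle$, and $s\cos\gamma/\sqrt{N_\gamma}$ with respect to
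$|\psi_2\rangle$. Since $\av N_\gamma=1$, we have
$\av N_\gamma^{-1/2}\geq1$. Jensen's inequality, applied to one phase at a
time, and monotonicity now give
$$\av\,\delta\left(\frac{s\sin\alpha}{\sqrt{N_\alpha}},
\frac{s\sin\beta}{\sqrt{N_\beta}}\right)\geq\delta(s\sin\alpha,s\sin\beta)\,,$$
and likewise with cosines. The half-distances $s\sin\gamma$ from $\bv n_1$
and $s\cos\gamma$ from $\bv n_2$ are both realized by the unit vector
$\bv t_\gamma=(\kappa,s\cos2\gamma,s\sin2\gamma)$. It follows from
(\ref{signs}) that
\begin{align}
\Pr(C,P<Q)\geq\Pr\left[C,\Delta(\bv t_\alpha,\bv t_\beta)<0\right].
\label{quad}
\end{align}
\par
{\em Comparison with the mixtures.} The Bloch vector of the mixture is
$\bv t_\gamma$ with its last component set to zero. Thus $p-q=m+L$ and
$\Delta(\bv t_\alpha,\bv t_\beta)=m+L+Z$, where
\begin{align*}
m&=a_0+b_0+\kappa(a_1+b_1)\,,\\
L&=s(a_2\cos2\alpha+b_2\cos2\beta)\,,\\
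Z&=s(a_3\sin2\alpha+b_3\sin2\beta)\,,
\end{align*}
while $C$ reads $s|a_2+b_2|<m$. Let us condition on $C$ and on all the
coefficients except $a_2$ and $b_2$. Then $m>0$ and $Z$ are fixed, and
$(a_2,b_2)$ is uniform on the intersection of a centered rectangle with a
centered strip. By (U1) and (U2), the conditional probabilities obey
\begin{align}
\tfrac12\left[\Pr(m+L+Z<0)+\Pr(m+L-Z<0)\right]\geq\Pr(m+L<0)\,.\label{noise}
\end{align}
This also holds if $L\equiv0$, when the right-hand side vanishes. The
reflection $(a_3,b_3)\to(-a_3,-b_3)$ reverses $Z$, and it preserves the law
of the coefficients, $C$, $m$ and $L$. The average of (\ref{noise}) is
therefore
$\Pr[\Delta(\bv t_\alpha,\bv t_\beta)<0\,|\,C]\geq\rqc$. With (\ref{quad}),
this proves $\rqq\geq\rqc$.
\par
For strictness, suppose that $\sin2\alpha+\sin2\beta>0$. Let $\rho_\sma$ and
$\rho_\smb$ be the maxima of $|\bv a|$ and $|\bv b|$ on the two bodies. By
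convexity and symmetry they are attained at $a_0=b_0=0$. With positive
probability, $(|a_3|,|b_3|)$ is as close as we wish to
$(\rho_\sma,\rho_\smb)$, with $a_3b_3>0$, and $m$ is positive and as small
as we wish. The rectangle is then small, since
$a_2^2\leq\rho_\sma^2-a_3^2$ and $b_2^2\leq\rho_\smb^2-b_3^2$, and so
$|Z|>m+\max|L|$. On this event the left-hand side of (\ref{noise}) equals
$\frac12$. The right-hand side is smaller, because $L$ is symmetric and
$|L|<m$ has positive probability. This completes the proof of Theorem
\ref{t:main}.

\subsection{Partial coherence and exact rates for large dimension}
Let us allow $n\geq2$ preparations, with probability vectors $w$ and $w'$ as
the weights for the two tests. Extending the partially coherent states of
\cite{Par12}, we apply the first test to
$$\varrho_\lambda=\lambda|\Psi\rangle\langle\Psi|+
(1-\lambda)\sum_jw_j|\psi_j\rangle\langle\psi_j|\,,\qquad
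|\Psi\rangle\propto\sum_j\sqrt{w_j}\,e^{i\phi_j}|\psi_j\rangle\,,$$
and the second to the state $\varrho'_\lambda$ built from $w'$ and phases
$\phi'_j$. All the phases are again independent and uniform. Let $R_\lambda$
be the probability, given $C$, that
$\hbox{Tr}[\varrho_\lambda\Pi_\sma]<\hbox{Tr}[\varrho'_\lambda\Pi_\smb]$.
Then $R_0=\rqc$ and $R_1=\rqq$.

\begin{theorem}\label{t:large}
Let the tests be independent and flat, and the states independent and
Haar-random. For fixed $n$, $w$, $w'$ and $\lambda\in[0,1]$,
\begin{align}
\lim_{d\to\infty}R_\lambda&=
\Pr\Big(\tau_\lambda G_0>\sum_{j=1}^n\bar w_j|G_j|\Big)\,,\label{lim}\\
\tau_\lambda^2&=\tfrac14(1-\lambda^2)\|w-w'\|^2+\lambda^2(1-\|\bar w\|^2)\,,
\notag
\end{align}
where $\bar w=\frac12(w+w')$, the norm is Euclidean, and $G_0,\dots,G_n$ are
independent standard Gaussians. The limit increases strictly with $\lambda$,
unless both $w$ and $w'$ are point masses.
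\end{theorem}
To see this, write the compression of a test to the span of the states as
$\frac12+Y/\sqrt{8d}$, in the Gram-Schmidt basis. By (\ref{jac}), $Y$ is
independent of the states and has density proportional to
$\det(1-Y^2/2d)^{d-n}$ on $Y^2\leq2d$. This function tends to
$\exp(-\frac12\hbox{Tr}\,Y^2)$, and for $d\geq2n$ it is bounded by
$\exp(-\frac14\hbox{Tr}\,Y^2)$. So $Y$ converges in law to a centered
Gaussian matrix, for which $\hbox{Tr}[\varrho Y]$ and
$\hbox{Tr}[\varrho'Y]$ have covariance $\hbox{Tr}[\varrho\varrho']$. The
states converge in probability to the basis vectors, because
$\av|\langle\psi_j|\psi_l\rangle|^2=1/d$ for $j\neq l$.
\par
Consequently the differences $\sqrt{4d}\,(p_j-q_j)$ converge to independent
standard Gaussians $G_j$. Jointly with them, the aggregated difference,
scaled in the same way, converges to a centered Gaussian $\Gamma$ with
$${\rm Cov}(\Gamma,G_j)=\bar w_j\,,\qquad
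{\rm Var}\,\Gamma=\lambda^2+\tfrac12(1-\lambda^2)(\|w\|^2+\|w'\|^2)\,.$$
As ${\rm Var}\,\Gamma-\|\bar w\|^2=\tau_\lambda^2$, we may write
$\Gamma=\sum_j\bar w_jG_j-\tau_\lambda G_0$. Conditioning on
$G_1,\dots,G_n>0$ gives (\ref{lim}). The last assertion follows from
$\tau_1^2-\tau_0^2=1-\frac12(\|w\|^2+\|w'\|^2)$.
\par
For $n=2$ the QQYS rate has a closed form. Two centered Gaussians with
correlation $x$ have opposite signs with probability $\pi^{-1}\arccos x$
\cite{She99}, and $\Pr(C)\to\frac14$. Equation (\ref{signs}) then gives
$$\lim_{d\to\infty}\rqq=\frac12-
\frac{\arcsin\bar w_1+\arcsin\bar w_2}\pi\,.$$
At $\alpha=\beta=\pi/4$, where QCYS is impossible, this equals $1/6$. For
uniform weights we use the function
$F(x)=(\frac12x^2+\frac14)\arcsin x+\frac34x\sqrt{1-x^2}$, which has
$F''(x)=\arcsin x$. We find
$\av\arcsin\bar w_j=4[F(1)-2F(\frac12)+F(0)]=\pi-\frac32\sqrt3$, so that
\begin{align}
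\lim_{d\to\infty}\rqq=\frac{3\sqrt3}\pi-\frac32\simeq15.4\%\,.\label{num}
\end{align}
\par
The corresponding QCYS rate can be bounded using (\ref{tri}). After a common
rescaling, $\frac12(p_1-p_2)$, $\frac12(q_1-q_2)$ and $m$ become independent
centered Gaussians of variances $1$, $1$ and $2$. A reversal needs the first
two to have the same sign, since otherwise $C$ forces $m>h+k$. The density
of $m$ is at most $1/(2\sqrt\pi)$, and the integral of (\ref{tri}) over
$|h-k|<m<h+k$ is $\min(h,k)^2/[3\max(h,k)]$. In polar coordinates,
$$\av\,\frac{\min(h,k)^2}{\max(h,k)}=\sqrt{\frac8\pi}\;I\,,\qquad
I=\int_0^{\pi/4}\frac{\sin^2t}{\cos t}\,dt=\ln(1+\sqrt2)-\frac1{\sqrt2}\,.$$
Dividing by $\Pr(C)=\frac14$, we obtain
$\lim\rqc\leq2\sqrt2\,I/(3\pi)<5.3\%$. In this limit QQYS is thus more than
$2.9$ times as frequent as QCYS.

\section{Results for fixed tests}
We now ask how much of the ordering remains when only the weights and the
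phases are random.

\begin{theorem}\label{t:fix}
Fix two states and two tests satisfying $C$, in any dimension, and take
uniform weights.
\begin{enumerate}
\item[(i)] $\rqq\geq\max(\rqc-\kappa,\frac12\rqc)$. In particular,
$\rqq\geq\rqc$ for orthogonal states.
\item[(ii)] If the two compressions have the same spectrum, as do any two
rank-one qubit projectors, then $\rqq\geq\rqc$. The inequality is strict
when $m<\max(h,k)$.
\item[(iii)] $\rqq\leq\frac12+\frac18\ln3\simeq0.637$. There are sequences
of qubit settings along which $\rqc\to\frac12$ and
$\rqq\to\frac12\pm\frac18\ln3$, with either sign. Hence the bound is sharp,
and $\rqq<\rqc$ is possible.
\end{enumerate}
\end{theorem}
If a compression is a multiple of the identity, then $hk=0$ and $\rqc=0$.
Moreover $\rqq\leq\frac12$, since one of $P,Q$ is constant and their medians
are $\bar p>\bar q$. We may therefore exclude this case and use (\ref{rq}).
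Put $\omega_\sma=\Omega_\sma(\bar p)>0$ and
$\omega_\smb=\Omega_\smb(\bar q)>0$. Equation (\ref{om1}) shows that
\begin{align}
\Omega_\sma(z)\geq h\,,\qquad
|\Omega_\sma(z)-\omega_\sma|\leq\kappa|z-\bar p|\,,\label{lip}
\end{align}
and similarly for $\Omega_\smb$.
\par
{\em Proof of (i).} For $x=|z-\bar p|>0$, the distribution function of $P$
at $z$ deviates from $\frac12$ by $\frac12\min[1,x/\Omega_\sma(z)]$. That of
$\bar p-\omega_\sma u$ deviates in the same direction by
$\frac12\min(1,x/\omega_\sma)$. The function $t\mapsto\min(1,1/t)$ is
$1$-Lipschitz, so by (\ref{lip}) the two differ by at most $\kappa/2$.
Replacing first $P$ and then $Q$ by such uniform variables, we get
$$\rqq\geq g(\omega_\sma,\omega_\smb)-\kappa\geq\rqc-\kappa\,,$$
because $g$ is nondecreasing in each argument by (U2).
\par
Next, in the quadrant $u,v\geq0$, the event $hu+kv>m$ implies the event in
(\ref{rq}). The triangle of Section 2 contains the rectangle with corner
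$(1,1)$ whose sides are half its legs. This rectangle has half the area of
the triangle and lies in the quadrant. Hence $\rqq\geq\frac12\rqc$.
\par
{\em Proof of (ii).} If $m\geq\max(h,k)$, the whole triangle lies in the
quadrant and we are done. The substitution
$(\Pi_\sma,\Pi_\smb)\to(\id-\Pi_\smb,\id-\Pi_\sma)$ preserves the hypotheses
and the rates, and it exchanges $h$ and $k$. We may thus assume $h\geq k$
and $\epsilon=m/h<1$.
\par
Put $H=s\sqrt{(e_+-Q)(Q-e_-)}$, which is almost surely positive. The spectra
coincide, so by (\ref{om2}) the plane triangle with vertices $(\bar q,0)$,
$(\bar p,0)$ and $(Q,H)$ has sides $m$, $\Omega_\sma(Q)$ and
$\Omega_\smb(Q)$. Define $\chi<\chi'$ in $(-\pi/2,\pi/2)$ by
$\tan\chi=(Q-\bar p)/H$ and $\tan\chi'=(Q-\bar q)/H$. Then $\sin\chi'=v$,
and (\ref{cdf}) gives
$$\rqq=\tfrac12+\tfrac12\,\av\sin\chi\,.$$
The angle $\chi'-\chi$ is opposite to the side $m<\Omega_\sma(Q)$, so it is
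acute. By the law of sines,
$\sin(\chi'-\chi)=m\cos\chi'/\Omega_\sma(Q)\leq\epsilon\cos\chi'$. It
follows that $\chi\geq\chi'-\arcsin(\epsilon\cos\chi')\geq-\pi/2$, whence
$$\sin\chi\geq v\sqrt{1-\epsilon^2(1-v^2)}-\epsilon(1-v^2)\,.$$
The first term is odd in $v$, and so $\rqq\geq\frac12-\frac13\epsilon$. On
the other hand,
$$\rqc\leq g(h,h)=\tfrac18(2-\epsilon)^2\leq\tfrac12-\tfrac38\epsilon
<\rqq\,.$$
\par
{\em Proof of (iii).} Let $\varphi(u)=u/(1-u)$. The variable
$X=\bar p-P=u\,\Omega_\sma(P)$ has the sign of $u$, so (\ref{lip}) gives
$X\leq u\omega_\sma+uX$, i.e. $X\leq\omega_\sma\varphi(u)$. Likewise
$Q-\bar q\leq\omega_\smb\varphi(v)$. With $r=\omega_\smb/\omega_\sma$ we
obtain
$$\rqq\leq\Pr[\varphi(u)+r\varphi(v)>0]\equiv J(r)\,.$$
The event is certain if $u,v>0$ and impossible if $u,v<0$. Given $u>0>v$,
its probability is
$$\int_0^1\frac{1+t}{1+(1+r)t}\,dt=\frac1{1+r}+\frac r{(1+r)^2}\ln(2+r)\,,$$
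and the last quadrant is obtained by $r\to1/r$. In terms of
$T=(1+r)^2/r\geq4$,
$$J(r)=\frac12+\frac{\ln(1+2T)}{4T}\leq J(1)=\frac12+\frac{\ln3}8\,.$$
\par
For the examples, take qubit states with Bloch vectors $(\kappa,\pm s,0)$
and, for $0<m\leq\frac18$ and $0<\epsilon\leq1$, the tests
$$\Pi_\sma=\tfrac12+m+\tfrac18[\epsilon\sigma_2\pm(\sigma_1-\kappa)]\,,\qquad
\Pi_\smb=\tfrac12+\tfrac18[\epsilon\sigma_2\mp(\sigma_1-\kappa)]\,.$$
They have $p_j-q_j=m$ and $h=k=\epsilon s/8$, so $\rqc\to\frac12$ as
$m\to0$. Furthermore,
$$\langle\psi_\gamma|\sigma_1|\psi_\gamma\rangle-\kappa=
\frac{s^2x_\gamma}{1+\kappa x_\gamma}\,,$$
where $x_\gamma=\sin2\gamma\cos\phi_\gamma$ is uniform on $[-1,1]$. Let
$m\to0$, $\epsilon\to0$ and $\kappa\to1$, in this order. The event $P<Q$
becomes $\pm[\varphi(-x_\alpha)+\varphi(-x_\beta)]>0$, and ties have
probability zero at each stage. The limit of $\rqq$ is therefore $J(1)$ for
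the upper sign and $1-J(1)$ for the lower one.

\subsection{Many preparations}
With many preparations, QQYS prevails for every pair of tests that allows a
reversal, and by an exponentially large factor. Two conditions are clearly
necessary. The operator $\Pi_\sma-\Pi_\smb$ must have a positive eigenvalue,
or $C$ is impossible. The smallest eigenvalue of $\Pi_\sma$ must lie below
the largest of $\Pi_\smb$, or no pair of states gives a reversal.

\begin{theorem}\label{t:many}
Fix $d\geq2$ and two tests obeying these two conditions. Take $n$
independent Haar-random states, and weights with $w_j,w'_j\leq W/n$ for a
constant $W$. There are $\mu>0$ and $R_\infty>0$, depending only on the
tests, such that
$$\rqc\leq\exp\left(-\frac{\mu^2n}{2W}\right),\qquad
\lim_{n\to\infty}\rqq=R_\infty\,.$$
\end{theorem}
Indeed, given $C$ the states are independent and uniform on the nonempty
open set where $\langle\psi|(\Pi_\sma-\Pi_\smb)|\psi\rangle>0$. Their
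average $\bar\varrho$ is therefore positive definite, and
$\mu=\hbox{Tr}[\bar\varrho(\Pi_\sma-\Pi_\smb)]>0$. The sum
$p-q=\sum_j(w_jp_j-w'_jq_j)$ has mean $\mu$. Its terms are independent and
range over intervals of lengths $w_j+w'_j$, whose squares add up to at most
$4W/n$. The bound on $\rqc$ is then Hoeffding's inequality \cite{Hoe63}.
\par
The unnormalized superpositions $\sum_j\sqrt{w_j}\,e^{i\phi_j}|\psi_j\rangle$
and $\sum_j\sqrt{w'_j}\,e^{i\phi'_j}|\psi_j\rangle$ are sums of independent
centered vectors of norm at most $\sqrt{W/n}$. Each has covariance
$\bar\varrho$, and all the other second moments vanish on averaging over the
phases. By the Lindeberg central limit theorem they converge jointly to
independent circular Gaussian vectors $\Xi,\Xi'$ of covariance
$\bar\varrho$. Consider the set
$$\langle\Xi|\Pi_\sma|\Xi\rangle\langle\Xi'|\Xi'\rangle<
\langle\Xi'|\Pi_\smb|\Xi'\rangle\langle\Xi|\Xi\rangle\,.$$
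It is open, and nonempty by the second condition, so its Gaussian
probability $R_\infty$ is positive. Its boundary lies in the zero set of a
nonzero polynomial and has probability zero. Hence $\rqq\to R_\infty$.

\section{Conclusions}
We have proved that superposition reverses the ranking of two regular random
tests more often than mixing does, in every dimension and whatever the
states and the nontrivial weights. This establishes, for a whole class of
ensembles, the ordering observed numerically in \cite{Par12} for qubits and
qutrits. The sampling law used there is not fully specified, so the reported
percentages need not match the rates of our ensembles. For large dimension
we have obtained the limiting rates, which grow with the degree of
coherence. For fixed tests the ordering can fail, though with uniform
weights by no more than a factor of two. With many random preparations the
two effects are separated exponentially.
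\par
Two questions remain open. Theorem \ref{t:main} does not cover Haar-random
projectors of rank other than $d/2$ in dimension $d\geq3$, so for these and
two nonorthogonal states we have only the bounds of Theorem \ref{t:fix}.
Also, the best constant that can replace $\frac12$ in Theorem \ref{t:fix}(i)
is only known to lie between $\frac12$ and $1-\frac14\ln3\simeq0.725$.

\appendix
\section{Unimodal densities and random tests}
We call a density on the line symmetric unimodal if it is even and
nonincreasing on $[0,\infty)$. We have used two standard facts.
\par
(U1) A nonzero linear function of a point uniformly distributed in a convex
body symmetric about the origin has a symmetric unimodal density. Indeed the
density is even, and it is log-concave by the Brunn-Minkowski inequality
\cite{Gar02}.
\par
(U2) If $L$ has a symmetric unimodal density $f$ and $m\geq0$, then
$\Pr(L>m+z)+\Pr(L>m-z)$ is nondecreasing in $z\geq0$. Indeed its derivative
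is $f(m-z)-f(m+z)\geq0$. Comparisons of this kind go back to Birnbaum
\cite{Bir48} and Anderson \cite{And55}. Taking $L=yv$ and $z=x|u|$ shows
that the function $g(x,y)$ of (\ref{g}) is nondecreasing in $x\geq0$, the
case $y=0$ being immediate. The same holds for $y$ by symmetry.
\par
We also use a theorem of Collins \cite{Col05}. Compress a Haar-random
projector of rank $r$ on $\mathbb C^D$ to a fixed subspace of dimension
$n\leq\min(r,D-r)$. The result $X$ has density proportional to
$(\det X)^{r-n}\det(\id-X)^{D-r-n}$ on $0\leq X\leq\id$. The choice $D=2d$,
$r=n=d$ gives the flat measure on the tests on $\mathbb C^d$ (see also
\cite{Hei20}). Compressing once more, an $n\times n$ block of a flat test
has density proportional to
\begin{align}
[\det X\,\det(\id-X)]^{d-n}\,,\qquad0\leq X\leq\id\,.\label{jac}
\end{align}
For a Haar-random projector of rank $d/2\geq n$ the exponent is $d/2-n$.
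These densities are log-concave, and invariant under unitary conjugation and
under $X\to\id-X$. Taking $n=2$ shows that both ensembles are regular.

\end{document}
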